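# Force Transmission and Energy Spreading in Disordered Granular Chains: Exact Bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how a localized excitation travels through an uncompressed chain of beads with Hertzian contacts and arbitrary disorder. Simulations and scaling arguments have suggested that the peak force first decays exponentially with the depth $n$ and then as $n^{-3/5}$, with a universal exponent. Starting from the exact equations of motion, we prove bounds that hold for every configuration. After an impact on a free end, the peak force is at least of order $n^{-6/5}$, so exponential attenuation cannot persist. If the wave has a scaling form with amplitude $n^{-\mu}$, then $\mu=3/5$ in a two-sided or wall-backed chain, but $3/5<\mu\le 6/5$ when the struck end is free. The exponent is therefore not universal. We also prove, with no scaling hypothesis, that two-sided chains are superdiffusive. In time average, the second moment of the energy grows at least as $t^{36/25}$, and at least $4/9$ of the energy leaves any region of size $o(t^{6/11})$ around the excitation. If the peak forces are $O(|n|^{-3/5})$, the second-moment exponent is exactly $20/11$.

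## I. Introduction

A row of elastic spheres that touch without being compressed carries no linear sound. Its dynamics is governed by the nonlinear Hertz force and by the opening of gaps, and in uniform chains an impact produces narrow solitary waves [1,2]. Heterogeneity scatters these waves, which has motivated work on random chains [3] and on chains optimized to protect a wall [4].

Ponson *et al.* [5] studied "elastic spin chains" of $N$ diatomic cells, a fraction $D/2$ of which are reversed. For a chain struck at its free end, they described the peak transmitted force by

$$
F_t=F_0e^{-ND/\alpha}\quad(D\ll D_c),\qquad F_t=F_0\,\beta N^{-\mu}\quad(D\gg D_c). \tag{1}
$$

They obtained $\mu=3/5$ by assuming that a self-similar force profile retains a constant energy, and they proposed that this exponent is universal. Manjunath *et al.* [6] found two such regimes for other kinds of randomness. For excitations in the interior of a chain, Martínez *et al.* [7] found numerically that the second moment of the energy grows roughly as $t^{1.7}$. Related simulations and experiments appear in Refs. [8,9]. To our knowledge, none of these laws has been derived from the equations of motion. The closest rigorous result is that of James *et al.* [10], who averaged the contact forces over a period to exclude time-periodic localized motion. They left nonperiodic motion open.

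In this paper we prove quantitative bounds on transmission and spreading for every arrangement of beads. The bounds force a departure from the exponential law in Eq. (1), and they establish superdiffusion. They also show that the self-similar $3/5$ law depends on the boundary. It is the only possible scaling when the excitation is enclosed, and it cannot hold asymptotically in the geometry for which it was proposed.

Section II defines the model and the diagnostics, and Section III derives three estimates. Section IV states and proves the results. We compare them with earlier work in Section V and conclude in Section VI.

## II. Disordered Chains and Diagnostics

Bead $n$ has mass $m_n$, displacement $y_n$ and velocity $v_n$. Contact $n$ joins beads $n$ and $n+1$ and has overlap $\delta_n=y_n-y_{n+1}$. The equations of motion are

$$
m_n\ddot y_n=F_{n-1}-F_n,\qquad F_n=\big([\delta_n]_+/\kappa_n\big)^{3/2}, \tag{2}
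$$

where $[x]_+=\max\{x,0\}$ and $\kappa_n^{-3/2}$ is the Hertz coefficient. We assume only that

$$
0<m_-\le m_n\le m_+,\qquad 0<\kappa_-\le\kappa_n\le\kappa_+ . \tag{3}
$$

This covers every spin configuration of Ref. [5] and every type of disorder in Ref. [7]. We consider three geometries.

- A *finite chain* has beads $0,\dots,L$, a free end ($F_{-1}=0$) and a wall ($y_{L+1}=0$).
- An *open chain* has beads $0,1,2,\dots$ and $F_{-1}=0$.
- A *two-sided chain* has beads $n\in\mathbb Z$. It includes a semi-infinite chain backed by a wall, which is the solution with $y_{-n}=-y_n$ of a mirror-symmetric chain.

Finite and open chains start from an *impact*: $y_n(0)=0$ and $v_n(0)\ge0$ for all $n$, $v_n(0)=0$ for $n>n_0$, and the momentum $P=\sum m_nv_n(0)$ is positive. A single striker has $n_0=0$. Two-sided chains start from arbitrary displacements and velocities that vanish for $|n|>n_0$ and have positive energy. Their equations keep the same form under the reflection $y_n\mapsto-y_{-n}$, which exchanges contacts $n$ and $-n-1$.

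The elastic energy of a contact and the energy of a bead are

$$
U_n=\tfrac25F_n[\delta_n]_+=\tfrac25\kappa_nF_n^{5/3},\qquad H_n=\tfrac12m_nv_n^2+\tfrac12(U_{n-1}+U_n).
$$

Equation (2) is locally Lipschitz for square-summable $y$ and $v$ and conserves the total energy $E$. Its solution is therefore global, with $\|y(t)\|_2\le C(1+t)$. We write $U=\sum U_n$. In the open and two-sided chains,

$$
\dot H_n=q_{n-1}-q_n,\qquad q_n=\tfrac12F_n(v_n+v_{n+1}). \tag{4}
$$

The peak force at contact $n$ is $F_n^*=\sup_{t\ge0}F_n(t)$, and the peak overlap is $\delta_n^*=\kappa_n(F_n^*)^{2/3}$. Our other diagnostics are

$$
\Lambda_L=\sum_{n=-L-1}^{L}\delta_n^*,\qquad E_L(t)=\sum_{|n|\le L}H_n(t),\qquad \mathcal M(t)=\frac1E\sum_n n^2H_n(t).
$$

Terms with negative index are omitted in an open chain. Energy conservation gives $\Lambda_L\le CL$ for $L\ge1$. If $F_n^*=O(|n|^{-3/5})$, then $\Lambda_L=O(L^{3/5})$.

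The positive constants $c$ and $C$ may change from line to line. They depend only on the bounds (3) and the initial data, and not on the configuration. A subscript $B$ allows dependence on a further parameter $B$. The same convention governs the thresholds implied by the word "large".

## III. Analytical Setup

### A. Time-Averaged Forces

For a time scale $T$ we use the averages

$$
\overline h=\frac1T\int_0^Th\,dt,\qquad \langle h\rangle=\frac1T\int_0^\infty e^{-t/T}h\,dt .
$$

If $h\ge0$, then $\overline h\le3\langle h\rangle$. Put $f_n=\langle F_n\rangle$ and $u_n=\langle y_n\rangle$, so that $0\le f_n\le F_n^*$. Two integrations by parts in Eq. (2) give

$$
f_{n-1}-f_n=\frac{m_nu_n}{T^2}-\sigma_n,\qquad \sigma_n=m_n\Big(\frac{v_n(0)}{T}+\frac{y_n(0)}{T^2}\Big). \tag{5}
$$

Since $\delta_n\le\kappa_nF_n^{2/3}$, Jensen's inequality gives

$$
u_n-u_{n+1}\le\kappa_nf_n^{2/3}. \tag{6}
$$

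Gaps and rapid oscillations thus enter with a definite sign. This use of convexity is familiar from blow-up proofs for nonlinear wave equations [11]. Here it limits how fast the averaged force can fall along the chain.

**Lemma 1.** *Let $j<n<l$, and suppose that $\sigma_k=0$ for $n<k\le l$. Put*

$$
M=\sum_{k=j+1}^nm_k,\qquad M'=\sum_{k=n+1}^lm_k,\qquad S=\sum_{k=j+1}^nm_k\sum_{i=k}^{l-1}\kappa_i .
$$

*If $0<g\le f_j+\sum_{k=j+1}^n[\sigma_k]_+$, then*

$$
\Big(1+\frac M{M'}\Big)f_n\ \ge\ g-\frac{Sg^{2/3}}{T^2}-\sum_{k=j+1}^n[-\sigma_k]_+ . \tag{7}
$$

*The same holds with $M'=\infty$ when $l$ is the wall.*

*Proof.* We may assume $f_n<g$. If $f_i\ge g$ for some $j<i<n$, replace $j$ by the largest such $i$. This preserves the hypothesis and strengthens the conclusion. Thus $f_i<g$ for $j<i\le n$.

Let $r$ be the first index in $(n,l]$ with $u_r\le T^2f_n/M'$. It exists because Eq. (5) gives $\sum_{k=n+1}^lm_ku_k=T^2(f_n-f_l)\le T^2f_n$, or because $u_l=0$ at a wall. For $n<k<r$ we have $u_k>0$ and hence $f_k<f_{k-1}$. So $f_i<g$ for all $j<i<r$, and Eq. (6) yields

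$$
u_k\le \frac{T^2f_n}{M'}+g^{2/3}\sum_{i=k}^{l-1}\kappa_i\qquad(j<k\le n).
$$

Inserting this bound in the sum of Eq. (5) over $j<k\le n$ gives Eq. (7). ∎

In a two-sided chain, take $l=2n-j$ and $T\ge1$. Then $M/M'\le m_+/m_-$, $S\le2m_+\kappa_+(n-j)^2$ and $\sum|\sigma_k|\le C/T$. Hence there are constants $c_1$ and $C_1$ such that

$$
f_j\ge g\ge \frac{C_1}{T}\quad\Longrightarrow\quad f_n\ge cg\ \text{ for all } n\ge n_0 \text{ with } 0<n-j\le c_1Tg^{1/6}. \tag{8}
$$

### B. Displacements and Energy Flux

Writing $F_n=F_n^{1/6}F_n^{5/6}$ in Eq. (4) shows that

$$
|q_n|\le C(\delta_n^*)^{1/4}(H_n+H_{n+1}). \tag{9}
$$

Energy therefore moves slowly wherever the peak force is small.

**Lemma 2.** *In open and two-sided chains, $y_n(t)\le C(1+t)^{6/11}$ for all $n$. In two-sided chains the same bound holds for $|y_n(t)|$. In both geometries, for $L\ge2n_0+2$,*

$$
E-E_L(t)\le Ct\,\Lambda_L^{1/4}L^{-5/4}. \tag{10}
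$$

*Proof.* For any integer $\ell\ge1$, some $k\in(n,n+\ell]$ has $|y_k|\le C(1+t)\ell^{-1/2}$. By Hölder's inequality and energy conservation, $y_n-y_k\le\sum_{i=n}^{k-1}[\delta_i]_+\le C\ell^{3/5}$. Choose $\ell=\lceil(1+t)^{10/11}\rceil$. Reflection gives the bound on $-y_n$ in a two-sided chain.

At least $L/4$ of the integers $k\in(L/2,L]$ satisfy

$$
\delta_k^*+\delta_{-k-1}^*\le4\Lambda_L/L , \tag{11}
$$

since at most $L/4$ can violate it. For each such $k$ we have $E_k(0)=E$, so

$$
E-E_L(t)\le E-E_k(t)=\int_0^t(q_k-q_{-k-1})\,dt'.
$$

Average over these $k$ and use Eq. (9) together with $\sum H_n=E$. ∎

We will use Eq. (10) in the following form:

$$
\Lambda_L\le BL^{3/5},\quad t\le\epsilon L^{11/10}\quad\Longrightarrow\quad E_L(t)\ge E-C_B\,\epsilon . \tag{12}
$$

### C. Impulses and Confined Energy

The third estimate is a virial inequality for a block of beads. It says that energy can stay in the block only if the contacts carry a large impulse or the beads fly freely.

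**Lemma 3.** *Consider an open or two-sided chain and let $T\ge1$. For each contact counted in $\Lambda_L$, let $R_n\ge0$ be a function on $[0,T]$ with $\dot R_n=-F_n$ and $R_n(0)\le J$. In an open chain put $R_{-1}=0$. Then $w_n=(R_n-R_{n-1})/m_n-v_n$ is constant in time, and*

$$
\overline{E_L}+\frac12\sum_{|n|\le L}m_nw_n\overline{v_n}\ \le\ \frac{CJ}{T}\big(\Lambda_L+T^{6/11}\big). \tag{13}
$$

*Proof.* Equation (2) gives $\dot w_n=0$. Summation by parts gives

$$
\sum_{|n|\le L}m_nv_n(v_n+w_n)=\sum_{n=-L}^{L-1}R_n\dot\delta_n+R_L\dot y_L-R_{-L-1}\dot y_{-L}.
$$

In an open chain, the sums start at $0$ and the last term is absent. For any continuously differentiable $h$,

$$
\int_0^TR_n\dot h\,dt=R_n(T)\,[h(T)-h(0)]+\int_0^TF_n\,[h-h(0)]\,dt\le J\max_{[0,T]}\,[h-h(0)],
$$

because $R_n(T)+\int_0^TF_n\,dt=R_n(0)$. Apply this with $h=\delta_n$, $y_L$ and $-y_{-L}$, and use Lemma 2. This bounds the kinetic and $w_n$ terms in Eq. (13). For the elastic terms, use $\int_0^TU_n\,dt\le\frac25J\delta_n^*$. ∎

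In a two-sided chain, let $J$ be the largest of the impulses $\int_0^TF_n\,dt$ with $-L-1\le n\le L$, and take $R_n(t)=J-\int_0^tF_n\,dt'$. Then $w_n=-v_n(0)$, which vanishes for $|n|>n_0$. Lemma 2 gives $|\overline{v_n}|\le CT^{-5/11}$. So for large $T$,

$$
\overline{E_L}\ge \frac E2\quad\Longrightarrow\quad \max_{-L-1\le j\le L}\overline{F_j}\ \ge\ \frac{c}{\Lambda_L+T^{6/11}} . \tag{14}
$$

## IV. Force Transmission: From Exponential to Algebraic Decay

### A. Transmission Laws

We first state the results and then prove them in the following subsections. The first concerns the geometry of the experiments in Ref. [5].

**Theorem 1 (floor on the transmitted force).**

*(a) After an impact on a finite chain, every contact $n\ge n_0$ satisfies*

$$
F_n^*\ \ge\ \frac58\left(\frac{3P^2}{8S_L}\right)^{3/5},\qquad S_L=\sum_{0\le k\le i\le L}m_k\kappa_i . \tag{15}
$$

*(b) In an open chain, $F_n^*\ge c(n+1)^{-6/5}$ for every $n\ge n_0$.*

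*(c) For every finite chain and every $P$, some impact with $n_0=L$ keeps all forces below $C[P/(L+1)]^{6/5}$, where $C$ depends only on the bounds (3). Equation (15) is thus sharp up to a constant factor.*

When the excitation is enclosed, the exponent $3/5$ bounds peak forces from below and averaged forces from above.

**Theorem 2 (the exponent 3/5).** *In a two-sided chain, the following hold for large $L$ and $T$.*

*(a) $\Lambda_L\ge cL^{3/5}$.*

*(b) If $\Lambda_L\le BL^{3/5}$, then $F_n^*$ and $F_{-n-1}^*$ are at least $c_BL^{-3/5}$ for every $n\in(L,2L]$.*

*(c) $\langle F_n\rangle\le CT^{-6/11}$ for all $n$. On the time scale $T=L^{11/10}$, this bound is $CL^{-3/5}$.*

**Theorem 3 (superdiffusion).** *Consider a two-sided chain.*

*(a) Let $3/5\le a\le1$, and suppose that $\Lambda_L\le BL^a$ for all $L\ge1$. Then for large $T$,*

$$
c_B\,T^{36/(12+13a)}\le\langle\mathcal M\rangle\le C_B\,T^{8/(5-a)} . \tag{16}
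$$

*The hypothesis always holds with $a=1$, so every configuration has $\langle\mathcal M\rangle\ge cT^{36/25}$. For $a=3/5$, both exponents equal $20/11$.*

*(b) If $L=L(T)$ satisfies $\Lambda_L=o(T^{6/11})$, and in particular if $L=o(T^{6/11})$, then*

$$
\limsup_{T\to\infty}\,\langle E_L\rangle\le\tfrac59E .
$$

A free end behaves differently, because beads can leave the chain.

**Theorem 4 (reflection).** *In an open chain, each velocity has a limit $-w_n$, with $w_0\ge w_1\ge\dots\ge0$. Let $E_r=\frac12\sum m_nw_n^2$ be the reflected energy.*

*(a) For $L=\lceil T^{2/3}\rceil$, we have $\overline{E_L}\to E_r$ as $T\to\infty$.*

*(b) If $\liminf_{L\to\infty}L^{-3/5}\Lambda_L<\infty$, and in particular if $F_n^*=O(n^{-3/5})$, then $E_r=E$ and $U(t)\to0$.*

To compare with Eq. (1), let the configuration be random, with any distribution that respects Eq. (3). Fix the initial displacements and velocities, and write $\mathbb E$ for the ensemble average. We say that the wave *scales with exponent $\mu$* if there are constants $b,B>0$ and a length $x(t)\to\infty$ such that:

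- (S1) $\mathbb E F_n^*\le B(1+|n|)^{-\mu}$ for all $n$;
- (S2) at each large time $t$, at least $b\,x(t)$ contacts have $\mathbb EF_n(t)\ge b\,x(t)^{-\mu}$.

Condition (S1) expresses the power law in Eq. (1). Condition (S2) holds for any averaged profile $x(t)^{-\mu}\psi(n/x(t))$ with $\psi$ bounded away from zero on some interval, including the profile proposed in Ref. [5].

**Corollary.** *If the wave scales with exponent $\mu$, then*

$$
\mu=\tfrac35\quad\text{(two-sided chain)},\qquad \tfrac35<\mu\le\tfrac65\quad\text{(open chain)}. \tag{17}
$$

### B. Struck Chains: A Floor Set by Momentum

We prove Theorem 1. For an impact, $\sigma_k\ge0$ and $\sum\sigma_k=P/T$. In a finite chain, apply Lemma 1 with $j=-1$, $l=L+1$ and $g=P/T$. Since $S\le S_L$,

$$
F_n^*\ge f_n\ge g-S_L\,g^{8/3}/P^2 .
$$

Choosing $T$ so that $g^{5/3}=3P^2/(8S_L)$ gives (a). In an open chain take $l=2n+1$, so that $M/M'\le m_+/m_-$ and $S\le2m_+\kappa_+(n+1)^2$. The same optimization gives (b).

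For (c) we use a nonlinear normal mode, as is possible for homogeneous potentials [12]. Put $\phi_n=\sum_{k=n}^Ld_k$, and maximize $\sum m_n\phi_n^2$ subject to $\sum\kappa_k^{-3/2}|d_k|^{5/2}=1$. Replacing $d_k$ by $|d_k|$ shows that there is a maximizer with all $d_k\ge0$. It satisfies

$$
\sum_{n\le k}m_n\phi_n=\lambda\,(d_k/\kappa_k)^{3/2}
$$

for some $\lambda>0$. Hence $y_n=\phi_nh(t)$ solves Eq. (2) whenever $\lambda\ddot h=-[h]_+^{3/2}$. Take $h(0)=0$, and choose $\dot h(0)$ to give momentum $P$.

Let $M_k=\sum_{n\le k}m_n$. The force $F_k$ is proportional to $\sum_{n\le k}m_n\phi_n$, and $\phi_n$ is nonnegative and nonincreasing. Therefore $M_k/M_L\le F_k^*/F_L^*\le1$. The quantity $Z=\sum m_ny_n=\sum M_k\delta_k$ obeys $\ddot Z=-F_L$, with $F_L$ proportional to $[Z]_+^{3/2}$. Its energy integral gives

$$
\frac{P^2}{2}=\frac25F_L^*\max Z\ \ge\ \frac25(F_L^*)^{5/3}\sum_k\kappa_kM_k\Big(\frac{M_k}{M_L}\Big)^{2/3}\ \ge\ c(L+1)^2(F_L^*)^{5/3}.
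$$

This proves (c). ∎

### C. Two-Sided Chains: The Exponent 3/5

We prove Theorem 2, beginning with (c). Suppose that $f_j\ge g\ge C_1/T$ with $T$ large. By reflection we may take $j\ge0$. The length $\ell=c_1Tg^{1/6}$ is at least $cT^{5/6}$. By Eq. (8), every contact with $\ell/2\le n-j\le\ell$ has $f_n\ge cg$, so $\langle U_n\rangle\ge cg^{5/3}$ by Jensen's inequality. There are at least $\ell/4$ such contacts, and each lies at least $\ell/2$ from the origin. Therefore

$$
E\ge cTg^{11/6},\qquad \langle\mathcal M\rangle\ge cT^3g^{13/6}. \tag{18}
$$

If $f_j\ge C_1/T$, the first inequality with $g=f_j$ gives (c). Otherwise (c) is immediate.

For (b), take $T=\epsilon L^{11/10}$. By Eq. (12), we can fix $\epsilon$, depending on $B$, so that $E_L\ge E/2$ on $[0,T]$. Equation (14) then gives a contact $j\in[-L-1,L]$ with

$$
\int_0^TF_j\,dt\ \ge\ J_0:=c_BL^{1/2}.
$$

Now average over a longer time $T'=\theta L^{11/10}$, with $\theta\ge\epsilon$. For this average, $f_j\ge g:=J_0/(3T')$, and $g\ge C_1/T'$ when $L$ is large. The range in Eq. (8) is $c_1T'g^{1/6}\ge c_B\theta^{5/6}L$. Fix $\theta$ so that this range exceeds $4L$. Then $F_n^*\ge cg\ge c_BL^{-3/5}$ for $L<n\le2L$. Reflection gives the bound on $F^*_{-n-1}$.

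For (a), apply (b) with $B=1$. Either $\Lambda_L>L^{3/5}$, or each of the $L$ contacts in $(L,2L]$ has $\delta_n^*\ge cL^{-2/5}$. In both cases $\Lambda_{2L}\ge cL^{3/5}$. Since $\Lambda_L$ is nondecreasing, (a) follows. ∎

### D. Two-Sided Chains: Superdiffusion of the Energy

We prove Theorem 3. The idea is that energy which stays near the origin must be held there by a pressure, and that this pressure stores energy far away.

Put $\gamma=36/(12+13a)$ and $L=\lceil T^{\gamma/2}\rceil$. For $3/5\le a\le1$ we have $6/11\le a\gamma/2\le18/25$. If $\overline{E_L}<E/2$, then

$$
\langle\mathcal M\rangle\ge\overline{\mathcal M}/3\ge L^2/6\ge T^\gamma/6 .
$$

Otherwise Eq. (14) gives a contact with $f_j\ge g:=c_BT^{-a\gamma/2}$. This exceeds $C_1/T$ for large $T$, so Eq. (18) gives

$$
\langle\mathcal M\rangle\ge c_BT^{3-13a\gamma/12}=c_BT^\gamma .
$$

This proves the lower bound in Eq. (16).

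For the upper bound, call $k\ge1$ *good* if $\delta_k^*+\delta_{-k-1}^*\le4Bk^{a-1}$. Let $W_n$ be one plus the sum of all good $k<|n|$. By Eq. (11), each interval $(L/2,L]$ contains at least $L/4$ good integers. Hence $c(1+n^2)\le W_n\le1+n^2$. For $Y=\sum W_nH_n$, Eqs. (4) and (9) and Hölder's inequality give

$$
\dot Y\le C_B\sum_n(1+|n|)^{(3+a)/4}H_n\le C_B\,Y^{(3+a)/8}.
$$

To justify this step, first retain only the good $k\le k_0$. The weights are then bounded, and the middle sum involves only the sites $|n|\le k_0+1$, whose weights are unchanged. Integrating and letting $k_0\to\infty$ gives $Y\le C_B(1+t)^{8/(5-a)}$. This proves (a).

For (b), we may enlarge $L$ so that $L\ge n_0$. Theorem 2(a) shows that $L=o(T^{10/11})$. The function $G=\frac12\sum m_ny_n^2$ satisfies the virial identity $\ddot G=2E-\frac92U$. Averaging it gives

$$
2E=\tfrac92\langle U\rangle+\langle G\rangle/T^2+O(1/T). \tag{19}
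$$

By Lemma 2, the beads with $|n|\le L$ contribute at most $C(L+1)T^{-10/11}=o(1)$ to $\langle G\rangle/T^2$. Every other bead has $y_n(0)=0$, so $\langle y_n^2\rangle=2T\langle y_nv_n\rangle$. The Cauchy–Schwarz inequality then gives $\langle y_n^2\rangle\le4T^2\langle v_n^2\rangle$. These beads therefore contribute at most four times their averaged kinetic energy.

By Theorem 2(c), the elastic part of $\langle E_L\rangle$ is at most $\frac25\Lambda_L\sup_nf_n=o(1)$. Equation (19) now gives $2E\le\frac92\langle E-E_L\rangle+o(1)$, which is (b). ∎

### E. Open Chains: Reflection of the Energy

We prove Theorem 4. Summing Eq. (2) gives

$$
\int_0^tF_n\,dt'=\sum_{k\le n}m_k[v_k(0)-v_k(t)] .
$$

The left side is nondecreasing in $t$ and the right side is bounded. Thus the total impulse $Q_n=\int_0^\infty F_n\,dt$ is finite, and each $v_n$ has a limit $-w_n$. Fatou's lemma gives $E_r\le E$. If $w_n<w_{n+1}$, then $\delta_n\to+\infty$, which contradicts energy conservation. So the sequence $w_n$ is nonincreasing and square-summable, and hence nonnegative.

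It follows that $Q_n=\sum_{k\le n}m_k[v_k(0)+w_k]$ is nondecreasing in $n$. For $n>k_0\ge n_0$, the Cauchy–Schwarz inequality gives $Q_n\le Q_{k_0}+C\sqrt n\,(\sum_{k>k_0}w_k^2)^{1/2}$. Since $k_0$ is arbitrary,

$$
Q_n=o(n^{1/2}). \tag{20}
$$

A force of order $n^{-3/5}$ that lasts for a time of order $n^{11/10}$ would deliver an impulse of order $n^{1/2}$. Equation (20) says that a free end cannot supply this much recoil.

Apply Lemma 3 with $R_n(t)=\int_t^\infty F_n\,dt'$ and $J=Q_L$. Letting $t\to\infty$ shows that the constants $w_n$ of the lemma are the present ones. We have $\overline{v_n}\to-w_n$ for each $n$, and $\|\overline v\|_2$ is bounded. Hence $\sum_{n\le L}m_nw_n\overline{v_n}\to-2E_r$ as $L,T\to\infty$. In this limit, Eqs. (13) and (20) give

$$
\overline{E_L}\le E_r+o(1)+o(L^{1/2})\,\frac{\Lambda_L+T^{6/11}}{T}. \tag{21}
$$

For $L=\lceil T^{2/3}\rceil$, the last term tends to zero because $\Lambda_L\le CL$. Fatou's lemma gives $\liminf\overline{E_L}\ge E_r$, and (a) follows.

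For (b), choose a sequence $L\to\infty$ along which $\Lambda_L\le BL^{3/5}$, and put $T=\epsilon L^{11/10}$. The last term of Eq. (21) again tends to zero, so Eq. (12) gives $E-C_B\epsilon\le E_r$. Since $\epsilon$ is arbitrary, $E_r=E$. The lower limit of the kinetic energy is at least $E_r$, so $U(t)\to0$. ∎

### F. Ensemble Averages: The Scaling Exponent

We prove the Corollary. Condition (S2) and Jensen's inequality give

$$
\mathbb EU(t)\ge\tfrac25\kappa_-\,b^{8/3}\,x(t)^{1-5\mu/3}. \tag{22}
$$

The energy is bounded, so $\mu\ge3/5$. This step is the energy argument of Ref. [5]. Next, (S1) gives $\mathbb E\delta_n^*\le C_B(1+|n|)^{-2\mu/3}$. Thus $\mathbb E\Lambda_L$ is $O(L^{3/5})$ if $\mu=3/5$ and $o(L^{3/5})$ if $\mu>3/5$. In a two-sided chain, Theorem 2(a) excludes the second case.

In an open chain, suppose that $\mu=3/5$. By Fatou's lemma, $\liminf L^{-3/5}\Lambda_L$ is almost surely finite. Theorem 4(b) and bounded convergence then give $\mathbb EU(t)\to0$, which contradicts Eq. (22). Hence $\mu>3/5$. Finally, Theorem 1(b) and (S1) give $\mu\le6/5$. ∎

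### G. Finite-Size Effects

Consider a spin chain of $N$ cells hit by a striker of mass $m_+$. Then $L=2N$ and $S_L\le2m_+\kappa_+(N+1)^2$. By energy conservation, the peak force $F_0$ in the ordered chain is at most $[5P^2/(4m_+\kappa_-)]^{3/5}$. Since $\frac58(3/20)^{3/5}>\frac15$, Eq. (15) gives

$$
\frac{F_t}{F_0}\ \ge\ \frac15\Big(\frac{\kappa_-}{\kappa_+}\Big)^{3/5}(N+1)^{-6/5} \tag{23}
$$

for the peak force $F_t$ at any contact of any spin configuration. The exponential law in Eq. (1) can therefore hold only when

$$
D\le\frac{\alpha}{N}\Big[\frac65\log(N+1)+\log5+\frac35\log\frac{\kappa_+}{\kappa_-}\Big]. \tag{24}
$$

Ponson *et al.* estimated $D_c\sim\log N/N$ by intersecting the two laws in Eq. (1). Equation (24) gives this order as an upper bound without assuming the second law.

## V. Discussion

The difference between the two cases of Eq. (17) has a precedent in gas dynamics. An enclosed blast has an exponent fixed by energy conservation. An impulsive load on a free surface has an anomalous exponent, which lies between the values given by energy and momentum conservation [13]. Antal *et al.* [14] found that a struck half-space of hard spheres appears to return all of the energy as backsplatter, and they posed the proof as a challenge. Chakraborti *et al.* [15] computed the anomalous exponent of a one-dimensional hard-particle gas from the Euler equations. The rebound of beads from a uniform Hertzian chain was studied by Hinch and Saint-Jean [16]. The physical picture behind Theorem 4 comes from these works. Our contribution is to derive it from Newton's equations for a disordered chain, assuming a bound on the peak force but no local equilibrium or equation of state.

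It is also useful to compare with Anderson localization. In a disordered harmonic chain, long waves can make the second moment grow superdiffusively [17], even though the energy approaches a localized profile [18]. Growth of $\mathcal M$ alone therefore does not show delocalization. Theorem 3(b) shows that in an uncompressed granular chain a fixed fraction of the energy escapes faster than diffusion, however strong the disorder. That fraction, $4/9$, is the elastic share of the energy in the classical virial theorem for Hertz contacts. For finitely supported initial data, this excludes localization of the whole energy by any motion, periodic or not, and so goes beyond the periodic case treated in Ref. [10]. The exponent $1.7$ fitted in Ref. [7] lies between our general bound $36/25=1.44$ and the value $20/11\approx1.82$.

Several questions remain open. We have not proved that peak forces decay in a random chain. Such a proof would have to use the randomness, since uniform chains carry solitary waves. Scaling thus remains a hypothesis in the Corollary, as it is in Ref. [5]. We also do not determine $\mu$ for an open chain. The fitted values $0.62$ and $0.63$ of Ref. [5] lie in the allowed interval, so Eq. (17) conflicts with the identification $\mu=3/5$ and not with those data. The bound $36/25$ may not be optimal, and the sharpness in Theorem 1(c) uses a distributed impact rather than a single striker. Finally, $F_n^*$ is a maximum over all times, so our lower bounds do not constrain the leading pulse alone.

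## VI. Conclusions

We have derived bounds on force transmission and energy transport that hold for every uncompressed Hertzian chain with bounded disorder. The incident momentum sets a floor of order $N^{-6/5}$ on the transmitted force, which limits exponential attenuation to $ND=O(\log N)$. Every two-sided chain is superdiffusive in time average, and peak forces of order $|n|^{-3/5}$ fix the second-moment exponent at $20/11$. Among waves with a scaling form, $3/5$ is the only possible exponent when the excitation is enclosed. It is excluded when the struck end is free, because the rebounding beads would then carry away all of the energy.
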